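# Robinson splitting in IΣ₁, and the failure of Sacks density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Robinson's splitting theorem in IΣ₁ for every low c.e. degree. This removes the superlowness hypothesis of Liu, Peng and Sun. We also construct a model of IΣ₁ with a maximal incomplete c.e. degree whose jump is Δ₂. Hence the splitting theorem becomes unprovable if lowness is weakened to its pointwise form, and IΣ₁ does not prove the Sacks density theorem.

## 1. Introduction

Robinson [10] proved that a c.e. degree splits over every low c.e. degree strictly below it. The best previous results in fragments of arithmetic are as follows.

- IΣ₁ proves the Sacks splitting theorem (Mytilinaios [8]).
- IΣ₁ proves Robinson's theorem for *superlow* degrees, with avoidance of the cone above a c.e. set, and BΣ₂ proves it for low degrees (Liu, Peng and Sun [7]).
- BΣ₂ proves the Sacks density theorem (Groszek, Mytilinaios and Slaman [2]).

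Liu, Peng and Sun ask whether IΣ₁ proves Robinson's theorem for low degrees, and whether it proves upper density of the c.e. degrees. Whether Sacks density can fail in a model of IΣ₁ is asked in [5, Question 5.3] and [6, Question 3.1]. We answer these questions.

As in [1, 3, 5], $\le_T$ denotes setwise (strong) Turing reducibility, which is transitive and defines the degrees. Pointwise reducibility is written $\le_p$. Let $K=\varnothing'$. A set $C$ is **low** if $C'\le_T K$, and **weakly low** if $C'\le_p K$. Full definitions are in Section 2.

**Theorem A.** *Let $M\models \mathrm I\Sigma_1$. Let $B,C$ be c.e. with $C$ low, and let $D\subseteq M$ be any set with $D\not\le_T C$. Then $B$ has a partition into c.e. sets $A_0,A_1$ such that, for $i<2$, $A_i\oplus C$ is low and $D\not\le_p A_i\oplus C$.*

*In particular, IΣ₁ proves that if $\mathbf c<\mathbf b$ are c.e. degrees and $\mathbf c$ is low, then $\mathbf b=\mathbf a_0\vee\mathbf a_1$ for incomparable low c.e. degrees $\mathbf a_0,\mathbf a_1>\mathbf c$.*

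Compared with the main theorem of [7], "superlow" becomes "low", $D$ need not be c.e., and both halves remain low when joined with $C$. The main new ingredient is the following.

**Theorem B.** *In a model $M$ of IΣ₁, a c.e. set is low if and only if it is weakly low and hyperregular. If some weakly low c.e. set is not hyperregular, there is a Σ₂ injection of $M$ into a bounded set.*

Theorem A cannot be extended to weakly low sets.

**Theorem C.** *There is a countable model of IΣ₁ with a weakly low c.e. set $C$ such that $K\not\le_p C$ and every c.e. set $A$ satisfies*
$$A\le_T C\quad\text{or}\quad K\le_T A\oplus C.$$
*Thus no c.e. degree lies strictly between $\deg C$ and $\mathbf 0'$. So IΣ₁ proves neither upper density nor the Sacks density theorem.*

**Corollary D.** *Robinson's theorem for weakly low sets is not provable in IΣ₁, but does not imply BΣ₂ over IΣ₁.*

*Proof.* Unprovability follows from Theorem C. By [1], there is a model of IΣ₁ + ¬BΣ₂ with no Σ₂ injection $[0,2a)\to[0,a)$ for any $a\ge1$. In that model, weakly low c.e. sets are low by Theorem B, so Theorem A applies. ∎

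The proof of Theorem A uses Robinson's guessing method and Shore's blocking [11], in the dynamic form of [8, 7]. The proof of Theorem C starts from a Skolem hull, in the spirit of [3], and adapts the coding idea of Posner and Robinson [9] to cofinal extensions.

## 2. Preliminaries

IΣ₁ includes $\mathsf P^-$, and definability allows parameters. We write $\omega$ for the standard numbers. "$M$-finite" means coded in $M$, while "finite" means really finite.

We add symbols for the elementary functions to the language. EA is the Π₁-axiomatizable theory with their defining equations and induction for bounded formulas. We use these standard facts; see [4].

- IΣ₁ proves BΣ₁, the least number principles for Σ₁ and Π₁, the s-m-n theorem and the recursion theorem.
- IΣ₁ proves *strong Σ₁ collection*: for each Σ₁ relation $R$ and each $a$, some $b$ bounds a witness for every $x<a$ satisfying $\exists y\,R(x,y)$. So the enumeration of a c.e. set settles on each bounded interval.
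- Conversely, a model of EA in which $K$ settles on each bounded interval satisfies IΣ₁.
- In a model of IΣ₁, some Π₂ set is not Σ₂, by diagonalization.

A set $X$ is *regular* if every $X{\restriction}n$ is $M$-finite. All our oracles are regular. We write $\sigma\prec X$ if $\sigma$ is an initial segment of $X$. The notation $\Phi^X_{e,s}(x){\downarrow}$ means that the computation halts within $s$ steps, with queries and output below $s$. The least such $s$ is its *cost*.

The $\Sigma_1^X$ sets are the domains of the functions $\Phi_e^X$. They are closed under $\wedge,\vee,\exists$, and each is computably many-one reducible to $X'=\{e:\Phi_e^X(e){\downarrow}\}$. We have $\Sigma_1^K=\Sigma_2$, and $\Sigma_1^X\subseteq\Sigma_2$ for c.e. $X$.

We write $Y\le_p X$ if $Y=\Phi_e^X$ for some $e$. Equivalently, $Y$ and its complement are $\Sigma_1^X$. Thus a c.e. set $C$ is weakly low exactly when every $\Pi_1^C$ set is Σ₂.

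We write $Y\le_T X$ if both
$$\{P:P\text{ is }M\text{-finite},\ P\subseteq Y\}\quad\text{and}\quad\{P:P\text{ is }M\text{-finite},\ P\cap Y=\varnothing\}$$
are $\Sigma_1^X$. For regular $Y$, this says that some $\Sigma_1^X$ set consists of initial segments of $Y$ of unbounded length.

A regular set $X$ is *hyperregular* if, for all $e,a$, the costs of the convergent computations $\Phi_e^X(x)$ with $x<a$ are bounded. In that case strong collection holds for $\Sigma_1^X$ relations, and bounded $\Sigma_1^X$ sets are $M$-finite. Moreover, every $Y\le_p X$ is then regular, satisfies $Y\le_T X$, and is hyperregular.

In Sections 3 and 4 we work in a fixed $M\models\mathrm I\Sigma_1$.

## 3. Low sets are hyperregular

**Lemma 1.** *Let $C$ be c.e. and weakly low, and let $T$ be an unbounded $\Sigma_1^C$ set. There is a total computable $g$ with $g[T]=M$.*

*Proof.* Let $\varphi_e$ be the $e$-th partial computable function. By weak lowness, there is a bounded formula $\theta$ such that
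$$x\notin\varphi_e[T]\iff\exists u\,\forall v\,\theta(e,x,u,v).$$
Let $G(e,t)$ be the first coordinate of the least pair $\langle x,u\rangle\le t$ satisfying $\forall v\le t\,\theta(e,x,u,v)$, or $0$ if there is none. By the recursion theorem, choose $e$ with $\varphi_e=G(e,\cdot)$, and put $g=\varphi_e$.

Suppose $g[T]\ne M$. There is then a least pair $\langle x,u\rangle$ satisfying $\forall v\,\theta(e,x,u,v)$, and $x\notin g[T]$. By BΣ₁, counterexamples for all smaller pairs have a common bound. Hence $g(t)=x$ for all large $t$. Since $T$ is unbounded, $x\in g[T]$, a contradiction. ∎

**Proof of Theorem B.** Suppose $C$ is weakly low and hyperregular. The relation $P\subseteq C'$ is $\Sigma_1^C$ by hyperregularity, and $P\cap C'=\varnothing$ is $\Pi_1^C$. Both are therefore Σ₂, so $C$ is low.

Now suppose $C$ is weakly low but not hyperregular. Choose $e,a$ such that the set $T$ of costs of the convergent computations $\Phi_e^C(x)$, $x<a$, is unbounded. Each $T\cap[0,t)$ is $M$-finite, is uniformly computable from $C$, and has at most $a$ elements.

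By Lemma 1, take a computable $g$ with $g[T]=M$. Let $h(x)$ be the least $t\in T$ with $g(t)=x$. This is a total $C$-computable injection. Hence
$$x\longmapsto |T\cap[0,h(x))|$$
is a Σ₂ injection of $M$ into $[0,a)$.

It remains to show that $C$ is not low. The set $T_1=\{h(x):x\le a\}$ is $\Sigma_1^C$. It is unbounded, since otherwise $g$ would take $a+1$ values on an $M$-finite set $T\cap[0,t)$ of size at most $a$.

Apply Lemma 1 again to get a computable $g_1$ with $g_1[T_1]=M$. Then $f=g_1\circ h$ is total and $C$-computable, and maps $[0,a]$ onto $M$.

Let $Z=\{y:\forall x\,\exists v\,\eta(y,x,v)\}$ be any Π₂ set, with $\eta$ bounded. There is a computable $j$ such that
$$j(y,i)\in C'\iff\exists v\,\eta(y,f(i),v).$$
The $M$-finite set $P_y=\{j(y,i):i\le a\}$ is computable from $y$, and
$$y\in Z\iff P_y\subseteq C'.$$
If $C$ were low, every Π₂ set would thus be Σ₂. So $C$ is not low. Since low sets are weakly low, the theorem follows. ∎

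## 4. Proof of Theorem A

**Lemma 2.** *If $Y$ is regular and $Y\le_T K$, then $Y$ has a computable approximation that settles on every bounded interval.*

*Proof.* Write $\sigma\prec Y$ as $\exists v\,\forall w\,\theta(\sigma,v,w)$, with $\theta$ bounded. Let $Y_s(x)=\sigma(x)$ for the least $\langle\sigma,v\rangle\le s$ with $|\sigma|>x$ and $\forall w\le s\,\theta(\sigma,v,w)$. Use $0$ if there is no such pair.

Given $n$, fix a pair with $|\sigma|\ge n$ that satisfies $\forall w\,\theta$. By strong collection, all smaller pairs that fail this condition are refuted by some common stage. So $Y_s{\restriction}n=Y{\restriction}n$ for all large $s$. ∎

Let $B,C,D$ be as in Theorem A. By Theorem B, $C$ is hyperregular, so $C'$ is regular. Fix an approximation $p(x,s)$ to $C'$ as in Lemma 2.

Call $D$ *relevant* if it is regular, $D\le_T K$, and $D\oplus C$ is hyperregular. We will make $X_i=A_i\oplus C$ hyperregular. If $D$ is not relevant, this alone ensures $D\not\le_p X_i$. If $D$ is relevant, fix an approximation $D_s$ as in Lemma 2.

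### Construction

Enumerate $B$ with $B_0=\varnothing$ and at most one new element per stage.

Level $k$ protects side $i=k\bmod2$. It has a *base* $u_k$, a *restraint* $r_k$, and a list of *records*. To *initialize* it at stage $s$, set $u_k=s$ and $r_k=0$, and erase its records.

Its *tasks* are the pairs $(e,n)$ with $e<u_k$. If $D$ is not relevant, we use only $n=0$. At stage $s$, put $\rho_l=(A_{i,s}{\restriction}l)\oplus(C_s{\restriction}l)$. A number $l\le s$ *meets*

- the task $(e,0)$ if $\Phi_{e,s}^{\rho_l}(e){\downarrow}$;
- the task $(e,n)$, $n\ge1$, if $\Phi_{e,s}^{\rho_l}(x)=D_s(x)$ for all $x<n$.

A record for a task consists of a stage and a string $\sigma$. It is *true* if $\sigma\prec C$. The task is *done* at stage $s$ if it already has a record with $\sigma\prec C_s$.

A task $(e,n)$ with $n\le s$ *asks* at stage $s$ if it is not done, some $l$ meets it, and all $(e,m)$ with $1\le m<n$ are done. Its *request* is $\sigma=C_s{\restriction}l$ for the least such $l$.

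We enumerate an auxiliary c.e. set $V$. By the recursion theorem, we may use a total computable $j$ satisfying
$$j(\alpha)\in C'\iff\exists\sigma\prec C\ \ (\alpha,\sigma)\in V.$$
To *test* a request $\sigma$, put $\alpha=(k,u_k,e,n)$ and enumerate $(\alpha,\sigma)$ into $V$. Search for the least $t\ge s$ such that $\sigma\not\prec C_t$ or $p(j(\alpha),t)=1$. *Accept* the request if $\sigma\prec C_t$, and otherwise reject it.

The search terminates. If $\sigma\not\prec C$, the enumeration of $C$ eventually shows this. If $\sigma\prec C$, then $j(\alpha)\in C'$, and the request is accepted.

Stage $s$ has three steps.

1. Test all requests of levels $k<s$. If any is accepted, the least level $k$ with an accepted request *acts*. It records all its accepted requests, sets $r_k=s$, and initializes all levels greater than $k$.
2. If $x\in B_{s+1}\setminus B_s$, find the least $k<s$ with $x<r_k$. Put $x$ into the side that $k$ does not protect, and initialize all levels greater than $k$. If there is no such $k$, put $x$ into $A_0$.
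3. Initialize all levels $k\ge s$.

By BΣ₁ the tests at any one stage all finish, and by IΣ₁ every stage is completed. Clearly $B=A_0\sqcup A_1$.

### Verification

Call $(k,u)$ *final* if level $k$ is initialized at stage $u$ and never afterwards. This is a Π₁ condition.

Suppose $(k,u)$ is final and $i=k\bmod2$. We consider only records made by level $k$ after $u$. Each accepted request of this level is recorded and never erased. Once a record is made at stage $s$, the restraint preserves $A_{i,s}{\restriction}s$. So the computations behind a true record are correct computations from $X_i$. Also,
$$j(k,u,e,n)\in C'\iff (e,n)\text{ receives a true record}.\tag{1}$$

**Lemma 3.** *Suppose $(k,u)$ is final and $D$ is relevant. There is $n_0\ge1$ such that no task $(e,n)$ with $n\ge n_0$ receives a true record.*

*Proof.* Let $E$ be the set of $e<u$ for which some task $(e,n)$ receives a true record at a stage $s$ with $D_s{\restriction}n\ne D{\restriction}n$. This set is $\Sigma_1^{D\oplus C}$. By hyperregularity, $E$ is $M$-finite and witnessing stages can be bounded by some $b$.

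For $e\in E$, there is therefore $x<b$ with $\Phi_e^{X_i}(x){\downarrow}\ne D(x)$. A true record for $(e,n)$ with $n\ge b$ can then be made only at a stage $s$ with $D_s{\restriction}b\ne D{\restriction}b$. Such stages are bounded, and $n\le s$. This bounds $n$ uniformly for $e\in E$.

For $e<u$ outside $E$, consider the strings $D_s{\restriction}n$ such that $(e,n)$ receives a true record at $s$. Together they form a $\Sigma_1^C$ set of initial segments of $D$. Their lengths are bounded because $D\not\le_T C$. ∎

**Lemma 4.** *If $(k,u)$ is final, then the stages at which level $k$ acts are bounded, and level $k+1$ has a last initialization.*

*Proof.* Take $n_0$ from Lemma 3, or $n_0=0$ if $D$ is not relevant. Consider the tasks with $e<u$ and $n\le n_0$. Choose $s_1>u$ such that:

- from $s_1$ on, $p$ is correct on all their indices $j(k,u,e,n)$;
- each of them that ever receives a true record has one before $s_1$.

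The first condition uses Lemma 2, and the second uses hyperregularity of $C$.

From $s_1$ on, those with true records are done. By (1), all requests of the others are rejected. If $D$ is not relevant, this covers all tasks.

Otherwise, wait until $C{\restriction}s_1$ has also settled. From then on no task $(e,n_0)$ is done, so no task $(e,n)$ with $n>n_0$ asks.

Thus level $k$ stops acting by some stage $s_2$, and afterwards $r_k\le s_2$. Once $s>\max(s_2,k+1)$ and $B{\restriction}s_2$ has settled, level $k+1$ is never initialized again. ∎

**Lemma 5.** *For every $b$ and $i<2$, there is a final pair $(k,u)$ with $k\equiv i\pmod2$ and $u>b$.*

*Proof.* By the Σ₁ least number principle, let $k$ be the least level initialized at some stage greater than $b$. Level $0$ is initialized only at stage $0$, so $k>0$. Level $k-1$ has a last initialization. By Lemma 4, so do levels $k$ and $k+1$. Both are initialized after $b$, and one has the required parity. ∎

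Fix a final pair $(k,u)$ on side $i$. At all large stages, level $k$ does not act, and a task is done exactly when it has a true record. At such stages no task makes a request $\sigma\prec C$, since it would be accepted.

*Lowness.* For $e<u$ we have
$$e\in X_i'\iff(e,0)\text{ receives a true record}.\tag{2}$$
The implication from right to left holds because true records give correct computations. Conversely, if $e\in X_i'$ and there were no true record, the task would make a request $\sigma\prec C$ at every large stage.

By (2) and Lemma 4, the costs of the convergent computations $\Phi_e^{X_i}(e)$, $e<u$, are bounded. By Lemma 5 and s-m-n, $X_i$ is hyperregular.

By (1) and (2), $e\notin X_i'$ exactly when some final pair $(k,u)$ on side $i$ has $u>e$ and $j(k,u,e,0)\notin C'$. This condition is Σ₂. So $X_i$ is weakly low, and hence low by Theorem B.

*Cone avoidance.* Suppose $D=\Phi_e^{X_i}$. Then $D$ is relevant. Choose a final pair $(k,u)$ on side $i$ with $u>e$, and take $n_0$ from Lemma 3.

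Since $X_i$ is hyperregular, a single $l$ meets all tasks $(e,n)$, $1\le n\le n_0$, at all large stages. At such stages $(e,n_0)$ is not done. So the least $n\ge1$ for which $(e,n)$ is not done yields a request $\sigma\prec C$. This is a contradiction.

*The degree statement.* If $C<_TB$, take $D=B$ and $\mathbf a_i=\deg X_i$. Since $A_0,A_1$ partition $B$, we have $\mathbf a_0\vee\mathbf a_1=\mathbf b$. Neither degree equals $\mathbf b$, so they are incomparable and both lie strictly above $\mathbf c$. This proves Theorem A. ∎

*Remark.* For noncomputable $B$, the sets $A_0,A_1$ can also be made incomparable for general $D$, as in the formulation in [7]. If $B\le_T C$, any Sacks splitting works. Otherwise, add a second family of tasks $(e,n)$, $n\ge1$, with $B$ in place of $D$, and apply Lemma 3 to each family separately.

## 5. A base model

Let $M$ be a countable nonstandard model of IΣ₁, and let $C$ be c.e. in $M$. Call $(M,C)$ *pliable* if:

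- **(P1)** $C$ is weakly low.
- **(P2)** $M\setminus\omega$ is $\Sigma_1^C$.
- **(P3)** $\omega$ is not $\Sigma_1^C$.
- **(P4)** Some partial $C$-computable function $\pi$ maps $[0,d)$ onto $M$ for every nonstandard $d$.

**Proposition 6.** *A pliable pair exists.*

*Proof.* We run a finite injury construction in a model of true arithmetic, then pass to a substructure.

**The construction.** Work first in $\mathbb N$, with a parameter $a$. The *stages* are $a,2^a,2^{2^a},\dots$. At stage $s$ we have a finite set $T_s$ of stages with maximum $s$, and markers $r_0\le\dots\le r_a$ in $T_s$.

Let $P(k,s)$ say that program $k$, on input $a$ with oracle $T_s$, halts within $2^s$ steps and makes only queries at most $s$.

Start with $T_a=\{a\}$ and all markers at $a$. Pass from $s$ to $s'=2^s$ as follows.

1. If $K_{s'}{\restriction}r_k\ne K_s{\restriction}r_k$ for some $k$, take the least such $k$. Delete all stages greater than $r_k$ from the current set, and move all $r_j$ with $j>k$ to $s'$. In any case, add $s'$ to obtain $T_{s'}$.
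2. If $P(k,s')$ holds and $P(k,r_k)$ fails for some $k$, take the least such $k$. Move all $r_j$ with $j\ge k$ to $s'$.

The state at stage $s$ is an elementary function of $a,s$. Let $T$ be the set of stages never deleted, and let $C$ be its complement, which is c.e. Only final segments are deleted, so
$$t\in T_s\Rightarrow T_s\cap[0,t]=T_t,\qquad t\in T\Rightarrow T\cap[0,t]=T_t.\tag{3}$$

Once $r_j$ and $K{\restriction}r_j$ have settled for all $j<k$, the marker $r_k$ moves at most once more. Indeed, it can then move only by step 2 for $k$, after which $P(k,r_k)$ holds. So in $\mathbb N$ all markers settle, deletions stop, and $T$ is infinite.

**The substructure.** Take a countable nonstandard $N\succ\mathbb N$ and a nonstandard $a\in N$. Let $t_0<t_1<\cdots$ enumerate $T$ in $N$. Put
$$L=\{x\in N:x\le t_{a-c}\text{ for some nonstandard }c\le a\}.$$
Since $t_{j+1}\ge2^{t_j}$, the cut $L$ is closed under the elementary functions. It contains $a$. Define
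$$H=\{\Phi_e^T(a):e\in\omega\text{ and the computation has cost in }L\}\subseteq L.$$
Composing programs gives the following closure property.

> (∗) If a standard program with oracle $T$ halts in $N$ on inputs from $H$, with cost in $L$, then its output and its cost belong to $H$.

In particular, $H$ is closed under elementary functions, including bounded search. So bounded formulas are absolute between $H$ and $N$, and $H\models\mathrm{EA}$.

For $x\in H$, let $x^+$ be the least element of $T$ above $x$. It lies in $L$, and hence in $H$ by (∗). By (3), $x\in T$ exactly when $x\in T_{x^+}$. Thus the set $T$ defined in $H$ is $T\cap H$. It is unbounded in $H$, and its initial segments have the same codes as in $N$.

**The standard markers settle in $H$.** We show by external induction on $k\in\omega$ that, in $H$, the marker $r_k$ has a final value $u_k$ and $K{\restriction}u_k$ settles.

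Given this for all $j<k$, the marker $r_k$ eventually moves at most once more, as above. That argument needs only bounded induction. So $u_k$ exists. A change in $K{\restriction}u_k$ at a stage of $H$ after $u_k^+$ would delete $u_k^+$ by step 1. This is impossible, as $u_k^+\in T$.

Note that $u_k\in T$. By step 2, for standard $k$,
$$P(k,s)\text{ for unboundedly many stages }s\text{ of }H\ \Longrightarrow\ P(k,u_k).\tag{4}$$
By (3), the computation given by $P(k,u_k)$ is the true computation $\Phi_k^T(a)$.

**$H$ satisfies IΣ₁.** Given $x\in H$, take a standard program $k$ that computes $x$ from $a$ using $T$, queries $x$, and halts. Then $P(k,s)$ holds at all large stages of $H$. By (4), $x\le u_k$. So $K$ settles on every bounded interval of $H$, and $H\models\mathrm I\Sigma_1$.

Since $T$ and $C$ are complementary, we may check (P1)–(P4) with oracle $T$.

**(P1).** We claim that, in $H$,
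$$x\in T'\iff\Phi_{x,s}^{T_s}(x){\downarrow}\text{ for unboundedly many stages }s.$$
The forward implication is clear. For the converse, take a standard program $k$ that computes $x$ from $a$ and then simulates $\Phi_x(x)$. Simulation has polynomial overhead, whereas $P(k,s)$ allows $2^s$ steps. So $P(k,s)$ holds unboundedly often, and (4) gives $x\in T'$. Hence $T'$ is Π₂, as required.

**(P2).** If $c\in H$ is nonstandard and $c\le a$, then $t_{a-c}\in H$ by (∗). If $c$ is standard, then $t_{a-c}\notin L$. So the nonstandard elements of $H$ are defined by the $\Sigma_1^T$ formula
$$\exists t\in T\ \bigl(|T\cap[0,t)|+c\ge a\bigr).$$

**(P3).** Suppose $e\in H$ and $\Phi_e^T(n){\downarrow}$ in $H$ for every $n\in\omega$. In $N$, consider the definable set of $j\le a$ such that $\Phi_{e,t_j}^T(a-j){\downarrow}$. It contains $a-n$ for each standard $n$, because $t_{a-n}$ lies above $H$.

For its least element $j$, the number $a-j$ is therefore nonstandard, so $t_j\in L$. A standard program finds $j$ and $t_j$ from $a,e$, with cost elementary in $a,e,t_j$. By (∗), both lie in $H$. Thus the domain of $\Phi_e^T$ in $H$ contains the nonstandard number $a-j$.

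**(P4).** By (∗) and the definition of $H$, the function $\pi(i)=\Phi_i^T(a)$, evaluated in $H$, already maps $\omega$ onto $H$. ∎

## 6. Proof of Theorem C

A *cofinal extension* of $M$ will mean a countable extension $M'$ in which $M$ is cofinal and bounded formulas are absolute. We interpret a c.e. set of $M$ in $M'$ by the same index.

By cofinality, Π₁ statements with parameters in $M$ pass to $M'$. These include EA and the statements that a given enumeration has settled below $b$ by stage $v$. Consequently, if $M\models\mathrm I\Sigma_1$, then:

- $M'\models\mathrm I\Sigma_1$;
- for $X$ c.e. in $M$ and $b\in M$, the code of $X{\restriction}b$ is unchanged;
- for such $X$, all $\Sigma_1^X$ statements with parameters in $M$ are absolute.

Fix $C$. Call a cofinal extension *good*, written $M\sqsubseteq M'$, if it satisfies:

> **(E)** If $\varphi$ is $\Pi_1^C$ with parameters in $M$, and $M'\models\varphi(x)$, then there is an $M$-finite set $F$ such that $M'\models x\in F$ and $M\models\forall y\in F\,\varphi(y)$.

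Goodness is transitive. To see this, apply (E) to $x$ to obtain $F$ in the intermediate model. Apply it again to the $\Pi_1^C$ property $\forall y\in F\,\varphi(y)$ of $F$, and take the union of the resulting family. It follows that the union of an $\omega$-chain of good extensions is a good extension of each member.

For c.e. $A$, let $Y_A$ be the Π₁ set of codes of $M$-finite sets disjoint from $A$. The relation $P\subseteq A$ is Σ₁, so $A\le_T C$ exactly when $Y_A$ is $\Sigma_1^C$.

**Lemma 7.** *Good extensions preserve (P1), (P2), (P4), and the relation $A\le_T C$ for c.e. $A$.*

*Proof.* Let $M\sqsubseteq M'$.

For (P1), let $\psi(F)$ be a $\Sigma_1^K$ formula defining $F\cap C'=\varnothing$ in $M$. Then, in $M'$,
$$x\notin C'\iff\exists F\,(x\in F\wedge\psi(F)).$$
The forward implication follows from (E). The existence of a counterexample to the converse is a $\Sigma_1^{K\oplus C}$ statement that is false in $M$, hence false in $M'$.

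For (P2), let the $\Sigma_1^C$ formula $\nu$ define $M\setminus\omega$. By absoluteness, standard numbers fail $\nu$ in $M'$. Any $x$ failing $\nu$ in $M'$ belongs, by (E), to an $M$-finite subset of $\omega$. That set has a standard maximum, so $x$ is standard.

For (P4), suppose $y\notin\pi[[0,d)]$ in $M'$. By (E), $\langle d,y\rangle$ belongs to an $M$-finite set of pairs having this property in $M$. Their first coordinates are all standard, so $d$ is standard.

Finally, suppose the $\Sigma_1^C$ formula $\eta$ defines $Y_A$ in $M$. By absoluteness, $\eta(y)$ implies $y\in Y_A$ in $M'$. The $\Pi_1^C$ condition $y\in Y_A\wedge\neg\eta(y)$ has no solution in $M$, so by (E) it has none in $M'$. ∎

The next lemma adjoins a number that makes $A\oplus C$ complete while $C$ stays weakly low.

**Lemma 8.** *Let $(M,C)$ be pliable, and let $A\not\le_T C$ be c.e. in $M$. There is $M'\sqsupseteq M$ such that $(M',C)$ is pliable and $K\le_T A\oplus C$ holds in every cofinal extension of $M'$.*

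*Proof.* Call an $M$-finite set $S$ *large* if its size is nonstandard. For such $S$, put $d(S)=\lfloor\sqrt{|S|}\rfloor$. Partition $S$ into pieces $S[i]$, $i<d(S)$, according to rank in $S$ modulo $d(S)$. Every piece is large.

For an $M$-finite function $F$ defined on $S$, put
$$S(F,m,t)=\{z\in S:\exists x\in[m,t]\ \ \Phi^C_{F(z),t}(x){\downarrow}\}.$$
By (P2), there is a $C$-oracle program that, given $S,F$, searches for $m,t$ with $m$ nonstandard and $|S(F,m,t)|\ge m$. Let $S*F$ be the set $S(F,m,t)$ for the first pair found. It is defined exactly when such a pair exists, and then it is large.

**A descending sequence.** Fix a large set $S_0$. Externally, list all $M$-finite functions on $S_0$ as $(F_n)_{n\in\omega}$. Choose strings $w_n\prec K$, $n\in\omega$, whose lengths are cofinal in $M$.

Given a large $S_n$, consider the $\Sigma_1^C$ set
$$Q_n=\{y:\exists i<d(S_n)\ (\pi(i)=\langle F_n,y,w_n\rangle\text{ and }S_n[i]*F_n\text{ is defined})\}.$$
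Since $Y_A$ is not $\Sigma_1^C$, we can choose $y_n$ on which $Q_n$ and $Y_A$ differ.

- If $y_n\in Q_n\setminus Y_A$, choose a witness $i_n$ and put $S_{n+1}=S_n[i_n]*F_n$.
- If $y_n\in Y_A\setminus Q_n$, use (P4) to choose $i_n<d(S_n)$ with $\pi(i_n)=\langle F_n,y_n,w_n\rangle$. Put $S_{n+1}=S_n[i_n]$.

In both cases $S_{n+1}$ is large. The two cases give, respectively:

> **(+)** There are $t\in M$ and a nonstandard $m$ such that, for every $z\in S_{n+1}$, $\Phi^C_{F_n(z),t}(x){\downarrow}$ for some $x\in[m,t]$.
>
> **(−)** There is a standard $m$ such that $\operatorname{dom}\Phi^C_{F_n(z)}\subseteq[0,m)$ for all but finitely many $z\in S_{n+1}$.

Statement (+) is immediate. In the second case $S_{n+1}*F_n$ is undefined, so the $\Sigma_1^C$ set
$$\{m:\exists t\ |S_{n+1}(F_n,m,t)|\ge m\}$$
is contained in $\omega$. By (P3), it omits some standard $m$. There are then fewer than $m$ exceptions to (−), since any $m$ exceptions would be witnessed by a common $t$.

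We need one consequence. Let $G$ be an $M$-finite function on $S_0$, and let $e\in M$. Then:

> **(†)** For some $n$, either a single $t$ satisfies $\Phi^C_{e,t}(G(z)){\downarrow}$ for all $z\in S_n$, or $\Phi_e^C(G(z)){\uparrow}$ for all but finitely many $z\in S_n$.

To see this, let $F(z)$ be an index of the program that ignores its input and runs $\Phi_e(G(z))$. Apply (+) or (−) to $F$.

**The extension.** Let $\mathcal U$ consist of the $M$-finite sets $X\subseteq S_0$ such that $S_n\setminus X$ is finite for some $n$. This is a proper filter. Apply (†) with $G$ the identity and $\Phi_e^C$ having domain $X$. It shows that $\mathcal U$ is an ultrafilter on the $M$-finite subsets of $S_0$.

Let $M'$ be the set of $M$-finite functions on $S_0$ modulo $\mathcal U$, with $M$ embedded by constant functions. Łoś's theorem holds for bounded formulas, because least bounded witnesses form $M$-finite functions. Each $M$-finite function is bounded, so $M'$ is a cofinal extension.

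To verify (E), suppose $e\in M$ and $\Phi_e^C([G]){\uparrow}$ in $M'$. Łoś's theorem, with parameter $C{\restriction}t$, excludes the first alternative of (†). So some $X\in\mathcal U$ has $\Phi_e^C(G(z)){\uparrow}$ for all $z\in X$. The $M$-finite set $G[X]$ witnesses (E).

To verify (P3), note that every index in $M'$ has the form $[F_n]$. In case (+), the domain of $\Phi^C_{[F_n]}$ contains a nonstandard number. In case (−), Łoś's theorem for each $t\in M$, together with cofinality, shows that the domain is contained in $[0,m)$ for a standard $m$. In neither case is the domain $\omega$.

By Lemma 7, $(M',C)$ is pliable.

**Computing $K$.** Let $z_*=[\mathrm{id}]\in M'$. It belongs to every $S_n$. In any cofinal extension $M''$ of $M'$, run the following program with oracle $A\oplus C$ and parameter $z_*$. Start with $S=S_0$ and repeat:

1. Find $i$ with $z_*\in S[i]$.
2. Compute $\pi(i)=\langle F,y,w\rangle$ and output $w$.
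3. If $y\in Y_A$, replace $S$ by $S[i]$. Otherwise replace it by $S[i]*F$.

The oracle $A$ decides the test in step 3. By absoluteness and external induction, round $n\in\omega$ starts with $S_n$, finds $i_n$, outputs $w_n$, and ends with $S_{n+1}$.

The lengths of the $w_n$ are cofinal in $M''$. So no $M''$-finite run gets through all standard rounds, and the outputs are exactly the $w_n$. They form a $\Sigma_1^{A\oplus C}$ set of initial segments of $K$ of unbounded length. Hence $K\le_T A\oplus C$ in $M''$. ∎

**Proof of Theorem C.** Starting from Proposition 6, build a chain
$$M_0\sqsubseteq M_1\sqsubseteq\cdots$$
with each $(M_k,C)$ pliable. At step $k$, consider a c.e. set $A$ with index in $M_k$. If $A\le_T C$ there, put $M_{k+1}=M_k$. Otherwise apply Lemma 8. The models are countable, so we can arrange that every index in their union $M_\omega$ is considered at some step.

The model $M_\omega$ is a good extension of each $M_k$. So it satisfies IΣ₁, and $C$ is weakly low in it. By Lemmas 7 and 8, every c.e. set $A$ of $M_\omega$ satisfies $A\le_T C$ or $K\le_T A\oplus C$.

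Finally, suppose $K\le_p C$. Then every Π₁ set, and hence every Σ₂ set, is $\Sigma_1^C$. Weak lowness would make every Π₂ set Σ₂, which is impossible. ∎

*Remark.* Density fails in this model for pointwise reducibility too. Suppose $A$ is c.e. and $C\le_p A$. Then $A$ enumerates the unbounded set $T$, so (3) gives $C\le_T A$. Theorem C then yields $A\le_T C$ or $K\le_T A$.
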